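\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\hx}{\mathbf{x}}
\newcommand{\hy}{\mathbf{y}}
\newcommand{\hz}{\mathbf{z}}
\newcommand{\bil}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spn}{span}

\title[Multi-nets in all dimensions]{Multi-nets in all dimensions. Classification of lattices with planar or circular parameter rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
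In a multi-net all parameter rectangles, of any size, are planar or circular.
Bobenko, Pottmann and R\"orig classified the generic multi-nets with two parameters.
We classify multi-nets with any number $m$ of parameters in spaces of any dimension.
A non-degenerate multi-Q-net is a section of the join of $m$ curves with a subspace of codimension $m-1$.
Multi-circular nets are classified without a genericity assumption: they come from rational maps that send a product of spheres to a sphere and are defined by isotropic subspaces.
We also obtain the multi-conical nets and all orthogonal coordinate systems with circular coordinate lines.
\end{abstract}

\maketitle

\section{Introduction}

Discrete differential geometry studies its nets on lattices of all dimensions, because the higher-dimensional lattices describe both coordinate systems and transformations of surfaces.
Multi-nets, however, have so far been classified in dimension two only.
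Bobenko, Pottmann and R\"orig~\cite{BPR} proved that a generic net on $\Z^2$ with planar parameter rectangles is a projective translation net $[p(a)+q(b)]$.
They also proved that a generic net in $3$-space with embedded circular parameter rectangles is M\"obius equivalent to a net of revolution, a cone or a cylinder.

We extend both theorems to every dimension and replace genericity by explicit conditions.
With three or more parameters, sums of curves account for only a small part of the multi-nets. The general answer is:
\begin{center}
\emph{A multi-net is a linear section of a join of curves.}
\end{center}
We call these sections \emph{St\"ackel nets}. The results are as follows.
\begin{itemize}
\item
On $\Z^m$, if the faces are non-degenerate and neighboring faces are not coplanar, the multi-Q-nets are exactly the St\"ackel nets.
It suffices to test the coordinate surfaces through one vertex (Theorem~\ref{thm:lattice}).
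\item
For arbitrary parameter sets, and with planar coordinate surfaces allowed, the only new feature is that a curve may be replaced by a planar net (Theorem~\ref{thm:general}).
This requires three non-degeneracy conditions, none of which can be omitted (Examples~\ref{ex:easy} and~\ref{ex:volume}).
We do not classify the remaining degenerate multi-Q-nets.
\item
For multi-circular nets in $\Sp^n$ the classification is complete (Theorem~\ref{thm:circular}).
We only ask for three parameter values in each direction and four distinct vertices on each rectangle.
The nets are described by a decomposition $n=d_1+\dots+d_r$ and an isotropic subspace of dimension $r-1$ in $\bigoplus_\rho\R^{d_\rho+1,1}$.
The three classes of~\cite{BPR} are the three types of isotropic lines for $3=1+2$.
\end{itemize}
Parameter sets may be intervals, so smooth nets are included, and no differentiability is needed.

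\subsection*{Related work}

Smooth surfaces with planar parameter rectangles were determined by Degen~\cite{Degen}.
Later work on two-dimensional nets has relaxed the multi-net condition to cone-nets~\cite{KMT} and to terminating Laplace sequences~\cite{AF,BF}.
Q-nets on $\Z^m$ and their consistency go back to Doliwa and Santini~\cite{DS}, see also~\cite{BS}. Our Lemma~\ref{lem:solutions} is a version of their argument.
From~\cite{BPR} we take the argument with three concurrent lines in Theorem~\ref{thm:lattice}, and the orthogonality of the two Laplace transforms of a translation net in a quadric.

Multi-circular coordinate surfaces occur in the discrete cyclic systems of Hertrich-Jeromin and Szewieczek~\cite{HS}.
Triply orthogonal systems with circular coordinate lines, the Dupin cyclidic systems, were studied by Darboux~\cite{Darboux} and Szewieczek~\cite{Sz}, and are the building blocks of the cyclidic nets in~\cite{BH}.
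Menjanahary, Hoxhaj and Krasauskas~\cite{MHK} found their M\"obius normal forms and singularities.
In higher dimensions, Dajczer, Florit and Tojeiro~\cite{DFT} generate holonomic Dupin submanifolds recursively from solutions of linear differential systems.
We know of no earlier classification of multi-nets with more than two parameters.

Matrices whose $k$-th column depends only on the $k$-th variable are St\"ackel's classical device for the separation of variables.
Related formulas solve the weakly nonlinear semi-Hamiltonian systems of Ferapontov~\cite{Fer}.

\subsection*{Notation and preliminaries}

Let $V=\R^{n+1}$. Homogeneous coordinates of a point $x\in\RP^n$ are written $\hx\in V$.
A \emph{net} is a map $x\colon I=I_1\times\dots\times I_m\to\RP^n$, where each $I_k$ is a set with at least two elements.
The numbers $1,\dots,m$ are the \emph{directions}.
Replacing the $k$-th coordinate of $i\in I$ by $a$ gives $i^{k\to a}$.

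For a set $B$ of directions put $I_B=\prod_{k\in B}I_k$, and let $i_B\in I_B$ be the projection of~$i$.
Fixing the coordinates outside $B$ gives a \emph{$B$-slice}.
For $|B|=1,2,3$ the slices are called \emph{parameter lines}, \emph{coordinate surfaces} and \emph{coordinate volumes}.
The parameter lines through $v\in I$ are the \emph{axes} at $v$, and $A(v)\subset I$ is their union.
Two $B$-slices are \emph{adjacent} if they differ in exactly one of the fixed coordinates, by any amount.
Adjacent slices are \emph{in perspective} if the lines joining corresponding vertices have a common point, the \emph{center}.

A \emph{rectangle} is the restriction of a coordinate surface to two values of each of its parameters.
It is \emph{proper} if it is planar and no three of its vertices are collinear.
The homogeneous coordinates of its vertices then satisfy a linear relation which is unique up to a factor and has no zero coefficient.
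The two terms belonging to one side add up to a \emph{Laplace point}, the intersection of this side with the opposite one.
A Laplace point is never a vertex of the rectangle.
We often use that lines which meet pairwise are concurrent or coplanar.

Section~\ref{sec:qnets} introduces St\"ackel nets and treats $\Z^m$, and Section~\ref{sec:planar} treats arbitrary parameter sets.
Nets in quadrics are the subject of Section~\ref{sec:quadrics}.
They lead to circular nets in Section~\ref{sec:circular} and to conical nets in Section~\ref{sec:conical}.

\section{Q-nets}
\label{sec:qnets}

\begin{definition}
A net is a \emph{multi-Q-net} if all its rectangles are planar.
A net with two parameters is a \emph{translation net} if it has the form $x(a,b)=[p(a)+q(b)]$ with maps $p,q$ to $V$.
\end{definition}

\begin{definition}
\label{def:staeckel}
A net $x$ is a \emph{St\"ackel net} if there are maps $p_k\colon I_k\to V$ and $s_k\colon I_k\to\R^{m-1}$ such that, for every $i\in I$, any $m-1$ of the vectors $s_1(i_1),\dots,s_m(i_m)$ are linearly independent, and
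\[
x(i)=\Big[\sum_{k=1}^m c_k(i)\,p_k(i_k)\Big],\qquad\text{where}\quad\sum_{k=1}^m c_k(i)\,s_k(i_k)=0 .
\]
\end{definition}

The vector $c(i)$ is unique up to a factor and has no zero entry. Equivalently,
\[
\hx(i)=\det\begin{pmatrix}p_1(i_1)&\cdots&p_m(i_m)\\ s_1(i_1)&\cdots&s_m(i_m)\end{pmatrix},
\]
expanded along the first row.
Geometrically, the $P_k=(p_k,s_k)$ are curves in $V\oplus\R^{m-1}$, and $x(i)$ is the point in which the span of $P_1(i_1),\dots,P_m(i_m)$ meets $V$.
Constant maps $s_k$ give the sums $[\sum_k p_k(i_k)]$.
For disjoint sets $I_k\subset\R$ and $s_k(u)=(1,u,\dots,u^{m-2})$ one gets the divided differences $\sum_k p_k(u_k)/\prod_{l\ne k}(u_k-u_l)$.

We will work with the following linear model.
Let $F$ be the vector space with basis $e_{k,a}$, where $1\le k\le m$ and $a\in I_k$. Put
\[
F_k=\spn\{e_{k,a}\mid a\in I_k\},\qquad F(v)=\spn\{e_{1,v_1},\dots,e_{m,v_m}\}.
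\]
For a St\"ackel net define linear maps $p\colon F\to V$ and $s\colon F\to\R^{m-1}$ by $p(e_{k,a})=p_k(a)$ and $s(e_{k,a})=s_k(a)$. Let
\begin{equation}
\label{eq:C}
C(i)=\sum_k c_k(i)\,e_{k,i_k}
\end{equation}
and $U=\ker s$. Then $U\cap F(i)=\R\,C(i)$ and $\hx=p\circ C$.

\begin{lemma}
\label{lem:model}
Let $x$ be a St\"ackel net.
\begin{enumerate}[(a)]
\item For every $v\in I$ the vectors $C(u)$, $u\in A(v)$, form a basis of $U$.
\item On a coordinate surface with parameters $(a,b)\in I_k\times I_l$ we have
\[
C(a,b)=c_k(a,b)\,\lambda(a)\,\big(g(a)+h(b)\big)
\]
for suitable $g(a),h(b)\in F$ and $\lambda(a)\neq0$.
In particular, all coordinate surfaces are translation nets, and $x$ is a multi-Q-net.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $a\ne v_k$ the vector $C(v^{k\to a})$ is a non-zero multiple of $e_{k,a}$ modulo $F(v)$.
So these vectors form a basis of $F/F(v)$, and $C(v)$ spans $U\cap F(v)$.

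(b) Let $T$ be spanned by the $m-2$ basis vectors that belong to the fixed coordinates.
Then $s(T)$ is a hyperplane of $\R^{m-1}$ containing none of the vectors $s_k(a)$, $s_l(b)$.
Choose $w\notin s(T)$.
There are vectors $g(a)\in\lambda(a)^{-1}e_{k,a}+T$ and $h(b)\in\mu(b)^{-1}e_{l,b}+T$, with non-zero numbers $\lambda(a),\mu(b)$, such that $s(g(a))=w$ and $s(h(b))=-w$.
Their sum lies in $U\cap F(i)$, so it is a multiple of $C(i)$.
Comparing the coefficients of $e_{k,a}$ gives the formula.
\end{proof}

\subsection{Nets on products of trees}

To prove a converse, let each $I_k$ be the vertex set of a tree. The main example is the path $\Z$.
\emph{Edges}, \emph{faces} and \emph{cubes} of $I$ are products of one, two and three tree edges, with the other coordinates fixed.
Two parameter lines are \emph{neighbors} if their corresponding vertices are joined by edges.

Assume that all faces of $x$ are proper, and fix homogeneous coordinates $\hx$.
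A function on $I$ with values in a vector space is a \emph{solution} if it satisfies the linear relation of $\hx$ on every face.
On a single cube, a solution is determined by its values at a vertex and the three neighbors of that vertex.
We call the cube \emph{consistent} if these four values can be prescribed arbitrarily, that is, if the real solutions on the cube form a space of dimension four.
A non-planar cube is consistent, since linear functionals of $\hx$ provide four independent solutions.

\begin{lemma}
\label{lem:solutions}
On any slice, a solution is determined by its values on the axes of the slice at any one vertex.
If all cubes are consistent, then every function on $A(v)$ extends to a solution on $I$.
\end{lemma}

\begin{proof}
Root the trees at the coordinates of $v$, and call the sum of the distances to the roots the height.
Let $i$ differ from $v$ in the directions $k$ and $l$.
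Replacing $i_k$, $i_l$, or both by their predecessors gives a face with highest vertex $i$, and every face arises in this way.
Its relation expresses $f(i)$ through values of smaller height. This proves uniqueness, on $I$ and on every slice.

For existence we define $f(i)$ in this way, by induction on the height. We have to show that the result does not depend on $\{k,l\}$.
It is enough to compare pairs $\{k,l\}$ and $\{k,j\}$.
The two faces belong to a cube with highest vertex $i$.
By consistency, some solution on this cube agrees with $f$ at the lowest vertex and its three neighbors.
By induction $f$ satisfies the relations of the three lower faces, so the two functions agree at all seven vertices other than $i$.
Hence both faces give the same value at $i$.
\end{proof}

\begin{proposition}
\label{prop:core}
Let $x$ be a net on a product of trees, with proper faces and consistent cubes.
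Suppose that neighboring parameter lines are in perspective in each coordinate surface through one vertex $o$.
Then $x$ is a St\"ackel net with $\hx=\sum_kc_kp_k$, and every real solution has the form $\sum_k c_k(i)\,h_k(i_k)$.
\end{proposition}

\begin{proof}
The main step is to find, for every $k$ and $a\in I_k$, a solution $f_{k,a}$ whose support is exactly the slice $\{i_k=a\}$.

For $l\neq k$ let $\Sigma_l$ be the $\{k,l\}$-surface through $o$, and let $bb'$ be an edge of the tree $I_l$.
The parameter lines of $\Sigma_l$ with $i_l=b$ and $i_l=b'$ are in perspective.
Write their center as $[\alpha\hx(a,b)+\alpha'\hx(a,b')]$.
It is a Laplace point of every face of $\Sigma_l$ containing the edge from $(a,b)$ to $(a,b')$.
So in the relation of each such face the coefficients of these two vertices are proportional to $(\alpha,\alpha')$, and $\alpha\alpha'\ne0$.
Since $I_l$ is a tree, the conditions
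\[
f_l(a,o_l)=1,\qquad \alpha f_l(a,b)+\alpha'f_l(a,b')=0
\]
define a function on the line $i_k=a$ of $\Sigma_l$.
Extended by zero, it is a solution on~$\Sigma_l$.

The functions $f_l$ agree on the $k$-th axis at $o$.
So they define a function on $A(o^{k\to a})$, which extends to a solution $f_{k,a}$ by Lemma~\ref{lem:solutions}.
By uniqueness, $f_{k,a}=f_l$ on $\Sigma_l$.
For $a'\ne a$, the axes of the slice $\{i_k=a'\}$ at $o^{k\to a'}$ lie in the surfaces $\Sigma_l$, and $f_{k,a}$ is zero on them.
Therefore $f_{k,a}$ vanishes on this whole slice.
Every edge of $\{i_k=a\}$ lies in a face whose other two vertices are outside this slice.
So if $f_{k,a}$ vanished at one end of the edge, it would vanish at the other.
As $f_{k,a}(o^{k\to a})=1$, it has no zero on $\{i_k=a\}$.

Now put $c_k(i)=f_{k,i_k}(i)\neq0$ and define $C$ by~\eqref{eq:C}.
The coordinates of $C$ are the functions $f_{k,a}$, so $C$ is a solution.
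Let $U\subset F$ be the span of its values, and let $v\in I$.
By Lemma~\ref{lem:solutions}, $U$ is spanned by the $C(u)$ with $u\in A(v)$.
Those with $u\ne v$ form a basis of $F/F(v)$, as in Lemma~\ref{lem:model}.
Hence the $C(u)$, $u\in A(v)$, are a basis of $U$, and
\[
U+F(v)=F,\qquad U\cap F(v)=\R\,C(v).
\]
Thus $U$ is the kernel of a surjection $s\colon F\to\R^{m-1}$. Put $s_k(a)=s(e_{k,a})$.
The only relation between $s_1(v_1),\dots,s_m(v_m)$ is $c(v)$, so any $m-1$ of these vectors are independent.

Finally, choose a linear map $p\colon F\to V$ with $p\circ C=\hx$ on $A(o)$, and put $p_k(a)=p(e_{k,a})$.
Both $p\circ C$ and $\hx$ are solutions, so they agree everywhere.
The same argument applies to a real solution in place of $\hx$.
\end{proof}

\subsection{Nets on $\Z^m$}

A net on $\Z^m$ with planar faces is a \emph{Q-net}.
For $m=2$ the following theorem is the characterization of~\cite[Sect.~2]{BPR}.

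\begin{theorem}
\label{thm:lattice}
Let $m\ge2$, and let $x\colon\Z^m\to\RP^n$ be a Q-net with proper faces such that no two faces with a common edge are coplanar.
The following conditions are equivalent.
\begin{enumerate}[(i)]
\item $x$ is a multi-Q-net.
\item Every coordinate surface is a translation net.
\item In the coordinate surfaces through the origin, neighboring parameter lines are in perspective.
\item $x$ is a St\"ackel net.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (iii): The lines spanned by the edges between two neighboring parameter lines meet pairwise.
Three consecutive ones are not coplanar, so they are concurrent.
Consecutive lines are distinct, so all of them pass through the same point.

(iii) $\Rightarrow$ (iv): No cube is planar, so all cubes are consistent. Apply Proposition~\ref{prop:core}.

(iv) $\Rightarrow$ (ii) is Lemma~\ref{lem:model}, and (ii) $\Rightarrow$ (i) is clear.
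\end{proof}

\subsubsection*{Cauchy problem}
Prescribe a vector $\hx_0$ at the origin and vectors $\hx_k(a)$, $a\ne0$, on the axes.
A translation net in the directions $k,l$ with these axes has the form
\begin{equation}
\label{eq:cauchy}
\Big[\frac{\hx_k(a)}{\sigma_{kl}(a)}+\frac{\hx_l(b)}{\sigma_{lk}(b)}-\hx_0\Big],\qquad a,b\neq0,
\end{equation}
with non-zero functions $\sigma_{kl},\sigma_{lk}$.
All $m(m-1)$ of these functions can be chosen independently.
Indeed, take $\varepsilon_1,\dots,\varepsilon_m$ spanning $\R^{m-1}$ with sum zero, and put
\[
P_k(0)=(\hx_0/m,\varepsilon_k),\qquad P_k(a)=(\hx_k(a),0)-\sum_{l\ne k}\sigma_{kl}(a)P_l(0).
\]
Substitution shows that the St\"ackel net of these curves has the coordinate surfaces~\eqref{eq:cauchy}.
At each vertex, the conditions of Definition~\ref{def:staeckel} ask that certain polynomials in the data do not vanish.
They hold for $\sigma_{kl}\equiv1$ and generic vectors, hence for generic data.

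The Laplace point $[\hx_k(a)/\sigma_{kl}(a)-\hx_0]$ depends on $l$ in general, whereas for a sum of curves it does not.
So for $m\ge3$ the generic multi-Q-net is not a sum of curves.

\section{Q-nets with planar slices}
\label{sec:planar}

We return to arbitrary parameter sets and allow planar coordinate surfaces.
Until Theorem~\ref{thm:general}, $x$ is a multi-Q-net with $m\geq2$ such that
\begin{enumerate}
\item[(H1)] all rectangles are proper;
\item[(H2)] no parameter line is contained in a line.
\end{enumerate}
By Lemma~\ref{lem:solutions}, applied to any choice of trees, every slice lies in the span of its axes at any one vertex.
By Proposition~\ref{prop:core} and Lemma~\ref{lem:model}, a coordinate surface is a translation net if and only if any two of its parameter lines of the same direction are in perspective.

\begin{lemma}
\label{lem:adjacent}
Let $S$ be a slice or a rectangle that spans a plane $\Pi$. Let $S'$ and $S''$ arise from $S$ by changing the same fixed coordinate to two other values.
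\begin{enumerate}[(a)]
\item Either $S'\subset\Pi$, or $S'$ has no vertex in $\Pi$ and lies in a $3$-space containing~$\Pi$.
\item If $S'\subset\Pi$ and $S''\not\subset\Pi$, and if $S''$ is in perspective with both $S$ and $S'$, then $S$ and $S'$ are in perspective.
\end{enumerate}
\end{lemma}

\begin{proof}
Denote corresponding vertices by $u,u',u''$.

(a) If $u,w$ lie on a parameter line of $S$, then the rectangle $u,w,w',u'$ is proper. So $\Pi$ and $x(u')$ span the same subspace as $\Pi$ and $x(w')$.
This subspace is therefore independent of $u$.

(b) The two centers $y,y'$ lie in the $3$-space spanned by $\Pi$ and $S''$.
They are not in $\Pi$, because the joining lines meet $\Pi$ in different points.
Take a linear functional that defines $\Pi$ in this $3$-space, and scale $\hy$, $\hy'$ and all $\hx(u'')$ so that its value on them is $1$. Then
\[
\hx(u'')=\hy+\lambda(u)\hx(u)=\hy'+\lambda'(u)\hx(u').
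\]
If $\hy=\hy'$, then $x(u)\neq x(u')$ forces $\lambda=\lambda'=0$, and $S''$ is a single point, which is impossible.
So $[\hy-\hy']$ is a point on all the lines $x(u)x(u')$.
\end{proof}

\begin{lemma}
\label{lem:dichotomy}
Every coordinate surface is planar or a translation net.
\end{lemma}

\begin{proof}
Suppose that two of its parameter lines $S,S'$ of the same direction are not in perspective.
The joining lines meet pairwise, so they lie in a plane $\Pi$. By (H2), each of $S$ and $S'$ spans $\Pi$.
If a third such line $S''$ of the surface were not contained in $\Pi$, then neither $S\cup S''$ nor $S'\cup S''$ would be planar.
Both pairs would be in perspective, contradicting Lemma~\ref{lem:adjacent}(b).
\end{proof}

\begin{lemma}
\label{lem:rigid}
Let $\Sigma$ be a coordinate surface which is not a translation net, and let $\Pi$ be its plane.
If $\Sigma'\not\subset\Pi$ is adjacent to $\Sigma$, then $\Sigma$ and $\Sigma'$ are in perspective, and $\Sigma'$ is not a translation net.
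\end{lemma}

\begin{proof}
Write $x(a,b)$ for the vertices of $\Sigma$.
Each parameter line of $\Sigma$ spans $\Pi$, and its partner in $\Sigma'$ has no vertex in $\Pi$.
So the two are in perspective from a center outside $\Pi$.
Let $\hy_b$ be the center for the line with fixed $b$, and $\hz_a$ the center for the line with fixed $a$, both scaled as in the proof of Lemma~\ref{lem:adjacent}(b).
Both lie on the line joining $x(a,b)$ to its partner. Therefore
\[
\hy_b-\hz_a\in\R\,\hx(a,b).
\]
Since $\Sigma$ is not a translation net, $\hy_b=\hz_a$ for some $(a,b)$.
For all $a'\neq a$ and $b'\ne b$ we then have
\[
\hy_{b'}-\hz_{a'}=(\hy_{b'}-\hz_a)+(\hy_b-\hz_{a'}).
\]
These three differences are multiples of $\hx(a',b')$, $\hx(a,b')$ and $\hx(a',b)$, which are independent by (H1).
Hence they vanish, and all centers coincide in a point $y$.
Being a Laplace point, $y$ is not a vertex of $\Sigma'$.
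The projection from $y$ to $\Pi$ maps $\Sigma'$ to $\Sigma$, so $\Sigma'$ cannot be a translation net.
\end{proof}

\begin{lemma}
\label{lem:cube}
For any choice of trees, every cube in a non-planar coordinate volume is consistent.
\end{lemma}

\begin{proof}
We may assume that the cube lies in a plane $\Pi$.
At a vertex of the cube, some axis of the volume, say of direction $k$, contains a vertex outside $\Pi$.
Let $R,R'$ be the two faces of the cube on which $i_k$ is constant, and let $R''$ be the corresponding rectangle through that vertex.
By Lemma~\ref{lem:adjacent}(a), no side of $R''$ lies in $\Pi$.
Each side of $R''$ meets the corresponding sides of $R$ and $R'$, so it passes through their intersection.
These four Laplace points therefore lie in the plane of $R''$, and hence on a line of $\Pi$.

Let $\psi$ be a linear functional that defines this line in $\Pi$.
The function equal to $\psi\circ\hx$ on $R$ and to zero on $R'$ satisfies all six face relations.
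It is not a linear functional of $\hx$, because both $R$ and $R'$ span $\Pi$.
Together with the linear functionals it spans a space of dimension four.
\end{proof}

Given a partition of the directions into blocks $B_1,\dots,B_r$, we may regard $x$ as a net on $I_{B_1}\times\dots\times I_{B_r}$. We call this the \emph{grouped net}.
The next proposition will serve for circular nets as well.

\begin{proposition}
\label{prop:group}
Assume in addition that
\begin{enumerate}
\item[(H3)] no coordinate surface in a planar coordinate volume is a translation net.
\end{enumerate}
Then there is a partition of the directions such that the grouped net is a St\"ackel net, and all $B$-slices are planar for each block $B$ with $|B|\ge2$.
\end{proposition}

\begin{proof}
Write $k\sim l$ if $k=l$ or if some $\{k,l\}$-surface is not a translation net.

\emph{Step 1: if $k\sim l$ and $k\neq l$, then no $\{k,l\}$-surface is a translation net.}
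Let $\Sigma\subset\Pi$ be a $\{k,l\}$-surface that is not a translation net. It suffices to show the same for an adjacent surface $\Sigma'$.
If $\Sigma'\not\subset\Pi$, use Lemma~\ref{lem:rigid}.
If the volume containing $\Sigma$ and $\Sigma'$ is planar, use (H3).
Otherwise $\Sigma'$ spans $\Pi$, and this volume contains a $\{k,l\}$-surface $\Sigma''\not\subset\Pi$.
Apply Lemma~\ref{lem:rigid} first to $\Sigma,\Sigma''$ and then to $\Sigma'',\Sigma'$.

\emph{Step 2: $\sim$ is an equivalence relation.}
Let $k\sim l$ and $k\sim j$, with $k,l,j$ distinct.
At any vertex, the $\{k,l\}$-surface and the $\{k,j\}$-surface lie in the plane spanned by the $k$-th axis.
So the $\{k,l,j\}$-volume is planar, and $l\sim j$ by (H3).
We take the equivalence classes as blocks.
The same argument shows that the $B$-slices are planar if $|B|\ge2$.

\emph{Step 3: adjacent $B$-slices $S,S'$ are in perspective.}
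Let them differ in the direction $j\notin B$.
If $|B|=1$, they are parameter lines of a translation net.
Let $|B|\ge2$, and let $\Pi$ be the plane of $S$.
If $S'\not\subset\Pi$, then by Lemmas~\ref{lem:adjacent}(a) and~\ref{lem:rigid} each coordinate surface in $S$ is in perspective with its partner in $S'$.
Two surfaces with a common parameter line have the same center, and any two surfaces in $S$ are linked by a chain of such pairs.
So $S$ and $S'$ are in perspective.

Now let $S'\subset\Pi$.
For distinct $k,l\in B$ the $\{k,l,j\}$-volumes contain translation nets, so they are not planar.
Hence changing the $j$-th coordinate of $S$ gives some $S''\not\subset\Pi$.
By the previous case it is in perspective with $S$ and $S'$, and Lemma~\ref{lem:adjacent}(b) applies.

\emph{Step 4.}
If there is only one block, we are done.
Otherwise choose on each $I_B$ a spanning tree whose edges change one coordinate at a time.
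The faces of the grouped net are rectangles of $x$, so they are proper.
Each of its cubes lies in a coordinate volume of $x$ with three inequivalent directions.
By (H3) this volume is not planar, so the cube is consistent by Lemma~\ref{lem:cube}.
By Step 3, Proposition~\ref{prop:core} applies to the grouped net.
\end{proof}

We need Rado's theorem~\cite{Rado} in its defect form, see~\cite[Sect.~11.2]{Oxley}.
For non-empty subsets $M_1,\dots,M_t$ of a finite-dimensional vector space, the largest dimension spanned by vectors $w_1\in M_1,\dots,w_t\in M_t$ is
\[
\min_{J\subset\{1,\dots,t\}}\Big(\dim\spn\bigcup_{j\in J}M_j+t-|J|\Big).
\]

\begin{theorem}
\label{thm:general}
Let $x\colon I_1\times\dots\times I_m\to\RP^n$, $m\ge2$, be a net in which no three vertices of a rectangle are collinear, no parameter line lies in a line, and no coordinate volume lies in a plane.
Then $x$ is a multi-Q-net if and only if the directions can be partitioned into single directions and pairs such that
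\begin{enumerate}[(i)]
\item the grouped net is a St\"ackel net, and
\item for every pair $B$, the values of $P_B=(p_B,s_B)$ lie in a projective plane.
\end{enumerate}
If no coordinate surface of $x$ is planar, then $x$ is a multi-Q-net if and only if it is a St\"ackel net.
\end{theorem}

\begin{proof}
Let the grouped net be a St\"ackel net with $r$ blocks.
Fix the coordinates outside a block $B$, and let $T$ be the span of the corresponding $r-1$ vectors $P_{B'}(i_{B'})$, $B'\ne B$.
It is a complement of $V$, and the $B$-slice is the projection of $P_B$ to $V$ along $T$.
So (ii) makes the rectangles within a pair planar, and the other rectangles are planar by Lemma~\ref{lem:model}.

Conversely, let $x$ be a multi-Q-net.
Proposition~\ref{prop:group} gives (i), and the blocks have at most two elements because no volume is planar.
Let $B$ be a pair, and let $W$ be the span of the values of $P_B$.
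Every $B$-slice spans a plane, so $\dim(W+T)=r+2$ for every choice of $T$.
Apply Rado's theorem modulo $W$ to the sets of values of the other $P_{B'}$.
It gives a set $J$ of other blocks such that $W$ and all values of the $P_{B'}$, $B'\in J$, span a space of dimension $|J|+3$.

Add to this space one value of each of the remaining $r-1-|J|$ maps.
The result has dimension at most $r+2$ and projects onto $\R^{r-1}$, so it meets $V$ in dimension at most three.
Hence the slices in the directions of $B$ and $J$ together are planar.
This forces $J=\emptyset$, that is, $\dim W=3$.

If no coordinate surface is planar, there are no pairs.
\end{proof}

The following examples show that each of the three hypotheses is needed.

\begin{example}
\label{ex:easy}
Both nets below are non-planar multi-Q-nets $\Z^2\to\RP^3$ and are not translation nets.

(a) Take $x(a,b)=[q(b)+f(a,b)\,w]$ with generic $q$, $w$ and a generic function $f$.
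All rectangles are proper, but the parameter lines with fixed $b$ are straight.
Two of them are in perspective only if the corresponding functions $f(\cdot,b)$ are affinely dependent.

(b) Take $x(a,b)=[p(a)+q(b)]$ with $p,q$ generic subject to $p(0)+q(0)=0$, and let $x(0,0)$ be a generic point.
In a rectangle through $(0,0)$ the other three vertices are collinear.
So the rectangle is planar, but the vertex $(0,0)$ does not occur in its linear relation.
\end{example}

\begin{example}
\label{ex:volume}
It is natural to expect that planar volumes merely lead to larger planar blocks, as in Proposition~\ref{prop:group}. This is false.

In $\R^3$ choose generic points $G_a$, $K_b$, $O_c$ for $a,b,c\in\Z$, $c\ne0$, and a generic point $Y_{ab}$ on each line $G_aK_b$. Define the lines
\[
\ell(a,b,0)=G_aK_b,\qquad \ell(a,b,c)=O_cY_{ab}\quad(c\ne0).
\]
When only one of $a,b,c$ varies, these lines are concurrent.
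Let $(\xi(a,b,c,t),t)\in\R^2\times\R$ be the point of $\ell(a,b,c)$ at height $t$, and put
\[
x\colon\Z^4\to\R^3,\qquad x(a,b,c,t)=\big(\xi(a,b,c,t),\,e^t\big).
\]
Rectangles with constant $t$ are horizontal, and all others have two parallel sides.
So $x$ is a multi-Q-net, and by genericity it satisfies (H1) and (H2).

Suppose that a partition as in Proposition~\ref{prop:group} exists.
For $c\neq0$ the $\{1,2\}$-surfaces are central projections of the net $Y_{ab}$.
They are not translation nets, because each $Y_{ab}$ was chosen freely on its line.
So $1$ and $2$ belong to the same block.
This block does not contain $4$, since the $\{1,4\}$-surfaces are not planar.
By Lemma~\ref{lem:model}, the surfaces with $(c,t)=(0,0)$ and $(c,t)=(0,1)$ are then in perspective.
But their joining lines are the images of the lines $G_aK_b$ under an affine bijection, and these lines are not concurrent.
\end{example}

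\section{St\"ackel nets in quadrics}
\label{sec:quadrics}

The two Laplace transforms of a translation net in a quadric are orthogonal~\cite[Sect.~6]{BPR}.
For $m$ parameters, an orthogonal splitting appears once the quadric is extended from $U$ to the larger space $F$.

\begin{theorem}
\label{thm:quadric}
Let $x$ be a St\"ackel net, with $\hx=p\circ C$.
Suppose that $\bil{\hx}{\hx}=0$ for a possibly degenerate symmetric bilinear form on $V$.
Then there is a symmetric bilinear form $\beta$ on $F$ such that
\begin{enumerate}[(i)]
\item $F_1,\dots,F_m$ are mutually orthogonal, and all $e_{k,a}$ are isotropic;
\item $\beta(\xi,\eta)=\bil{p(\xi)}{p(\eta)}$ for all $\xi,\eta\in U$.
\end{enumerate}
On $F_k$ it is given, for any $i\in I$, by
\begin{equation}
\label{eq:beta}
\beta(e_{k,a},e_{k,a'})=\frac{\bil{\hx(i^{k\to a})}{\hx(i^{k\to a'})}}{c_k(i^{k\to a})\,c_k(i^{k\to a'})}.
\end{equation}
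\end{theorem}

\begin{proof}
On a $\{k,l\}$-surface, Lemma~\ref{lem:model}(b) gives $\hx/c_k=\lambda(a)\hz(a,b)$ with $\hz(a,b)=p(g(a))+p(h(b))$.
Since $\hz$ is isotropic,
\[
2\bil{\hz(a,b)}{\hz(a',b)}=-\bil{\delta}{\delta},\qquad\text{where }\delta=p(g(a))-p(g(a')).
\]
This does not depend on $b$.
So the right-hand side of~\eqref{eq:beta} is independent of $i$, and it defines a form $\beta$ with property (i).

Let $D$ be the difference of the two forms in (ii).
If $i$ and $i'$ lie on a common parameter line, or coincide, then $D(C(i),C(i'))=0$ by (i) and~\eqref{eq:beta}.
By Lemma~\ref{lem:model}(b), the values of $C$ on a rectangle can be rescaled so that $C_{11}=C_{10}+C_{01}-C_{00}$. Then
\[
0=D(C_{11},C_{11})=2D(C_{10},C_{01}).
\]
Thus $D$ vanishes on all pairs of vectors $C(u)$ with $u\in A(v)$.
These form a basis of $U$, so $D=0$.
\end{proof}

\section{Circular nets}
\label{sec:circular}

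We identify $\Sp^n$ with the set of isotropic lines in $\R^{n+1,1}$, see~\cite{BS}.
Points of $\Sp^n$ lie on a circle if and only if they are coplanar, and three distinct points are never collinear.
Any set of at least two distinct points spans a non-degenerate subspace of negative index one.

\begin{definition}
A net in $\Sp^n$ is \emph{multi-circular} if the vertices of each rectangle lie on a circle, that is, if it is a multi-Q-net.
\end{definition}

\subsection{Products of spheres}

Let $n=d_1+\dots+d_r$ with all $d_\rho\ge1$, and form the orthogonal sum
\[
E=E_1\oplus\dots\oplus E_r,\qquad E_\rho=\R^{d_\rho+1,1}.
\]
Let $L\subset E$ be a totally isotropic subspace of dimension $r-1$.
Since $E$ has signature $(n+r,r)$, the space $L^\perp/L$ has signature $(n+1,1)$.
We identify it with $\R^{n+1,1}$, which is possible uniquely up to a M\"obius transformation.

For points $[P_\rho]\in\Sp^{d_\rho}$ consider the functionals $s_\rho=\bil{P_\rho}{\cdot}|_L\in L^*$.
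Let $D_L\subset\Sp^{d_1}\times\dots\times\Sp^{d_r}$ be the open set where any $r-1$ of them are independent.
On $D_L$, the relation $\sum_\rho c_\rho s_\rho=0$ gives a non-zero isotropic vector $Z=\sum_\rho c_\rho P_\rho\in L^\perp$.
It is not in $L$, because it is orthogonal to all $P_\rho$ and the $s_\rho$ span $L^*$.
We obtain a rational map
\[
\Phi_L\colon D_L\to\Sp^n,\qquad\Phi_L(P_1,\dots,P_r)=[Z+L].
\]
In words, $\Phi_L$ intersects the span of $P_1,\dots,P_r$ with $L^\perp$ and reduces modulo $L$.

\begin{lemma}
\label{lem:phi}
The restriction of $\Phi_L$ to any product set in $D_L$ is a St\"ackel net, and hence multi-circular.
In each variable separately, $\Phi_L$ is the restriction of a M\"obius embedding $\Sp^{d_\rho}\to\Sp^n$.
Moreover, $\Phi_L$ is a local diffeomorphism under which the factors are mutually orthogonal.
\end{lemma}

\begin{proof}
Extend the quotient map $L^\perp\to L^\perp/L$ linearly to $E$, and let $p_\rho$ be the image of $P_\rho$. This gives the St\"ackel form.
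If only $P_\rho$ varies and we normalize $c_\rho=1$, then $Z$ depends linearly on $P_\rho$, and $\bil{Z}{Z'}=\bil{P_\rho}{P_\rho'}$.
Finally, $\bil{dZ}{dZ}=\sum_\rho c_\rho^2\bil{dP_\rho}{dP_\rho}$.
\end{proof}

For example, fix isotropic vectors $\infty_\rho\in E_\rho$ and let $L=\{\sum t_\rho\infty_\rho\mid\sum t_\rho=0\}$.
Then $\Phi_L$ is the Cartesian decomposition $\R^{d_1}\times\dots\times\R^{d_r}=\R^n$.
In particular, $D_L$ is non-empty for all isotropic subspaces close to this one.

\begin{proposition}
\label{prop:sphere}
Let $x\colon I_1\times\dots\times I_r\to\Sp^n$ be a St\"ackel net whose axes at some vertex $o$ each contain at least three distinct points.
Then $x(i)=\Phi_L(P_1(i_1),\dots,P_r(i_r))$ for suitable $d_\rho$ and $L$, where $P_\rho$ is a M\"obius copy of the $\rho$-th axis.
\end{proposition}

\begin{proof}
Let $W\subset\R^{n+1,1}$ be the span of the net, and let $W_\rho$ be the span of the $\rho$-th axis, so $\dim W_\rho\ge3$.
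The external orthogonal sum $E'=W_1\oplus\dots\oplus W_r$ is non-degenerate of negative index $r$.
Define a linear surjection $P\colon F\to E'$ by
\[
P(e_{\rho,a})=P_\rho(a)=\frac{\hx(o^{\rho\to a})}{c_\rho(o^{\rho\to a})}\in W_\rho .
\]
By~\eqref{eq:beta}, the form of $E'$ pulls back to $\beta$.
Put $U'=P(U)$, let $L'$ be its orthogonal complement in $E'$, and let $R=U'\cap L'$.
Since $U$ has codimension $r-1$, we have $\dim L'\le r-1$.

By Theorem~\ref{thm:quadric}(ii), both surjections $P\colon U\to U'$ and $p\colon U\to W$ preserve the forms.
As $W$ is non-degenerate and $R$ is the radical of $U'$, we get an isometry $U'/R\cong W$ which sends the class of $P(C(i))$ to $\hx(i)$.
Choose complements of $R$ in $U'$ and in $L'$.
They are non-degenerate, and the orthogonal complement of their sum has dimension $2\dim R$ and contains the totally isotropic space $R$.
So this complement has negative index $\dim R$.
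If $\nu$ is the negative index of $L'$, counting negative directions in $E'$ gives
\[
r=1+\nu+\dim R\le1+\dim L'\le r .
\]
Hence $L'$ has dimension $r-1$ and is negative semi-definite.

Let $N$ be the space $L'/R$ with the sign of the form reversed, and let $\iota\colon L'\to N$ be the projection.
Both $N$ and the complement $W^\perp\subset\R^{n+1,1}$ are positive definite. Put
\[
E_1=W_1\oplus N\oplus W^\perp,\qquad E_\rho=W_\rho\quad(\rho\ge2),\qquad L=\{\ell+\iota(\ell)\mid\ell\in L'\}.
\]
Then $L\subset E$ is totally isotropic of dimension $r-1$.
The space $U'\oplus W^\perp$ lies in $L^\perp$ and meets $L$ in $R$.
So $W\oplus W^\perp=\R^{n+1,1}$ embeds isometrically into $L^\perp/L$.
The embedding is onto, because $\dim N=r-1-\dim R$ gives
\[
\dim L^\perp/L=\dim E'-(r-1)-\dim R+\dim W^\perp=n+2 .
\]
In particular, $\sum d_\rho=n$.

Finally, $U'$ has codimension $r-1$, so $P$ induces an isomorphism $F/U\cong E'/U'\cong L^*$.
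It sends $s_\rho(a)$ to $\bil{P_\rho(a)}{\cdot}|_L$.
Therefore $(P_1(i_1),\dots,P_r(i_r))$ lies in $D_L$, and $Z=P(C(i))$ represents $x(i)$.
\end{proof}

\subsection{Classification}

On a sphere, the exceptional nets of Section~\ref{sec:planar} cannot occur.

\begin{lemma}
\label{lem:circle}
A translation net with at least three distinct points on each parameter line does not lie on a circle.
\end{lemma}

\begin{proof}
Suppose that all vectors $p(a)+q(b)$ are isotropic vectors of $\R^{2,1}$.
The alternating sum of their squares over a rectangle gives $\bil{p(a)-p(a')}{q(b)-q(b')}=0$, as in~\cite[Sect.~6]{BPR}.
Every parameter line spans $\R^{2,1}$, so the differences of $p$ and those of $q$ each span a space of dimension at least two.
Two such subspaces of $\R^{2,1}$ are never orthogonal.
\end{proof}

\begin{theorem}
\label{thm:circular}
Let $m\geq2$, let $I_1,\dots,I_m$ be sets with at least three elements, and let $x\colon I_1\times\dots\times I_m\to\Sp^n$ be a net with four distinct vertices on each rectangle.
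Then $x$ is multi-circular if and only if, up to a M\"obius transformation,
\[
x(i)=\Phi_L\big(P_1(i_{B_1}),\dots,P_r(i_{B_r})\big).
\]
Here
\begin{itemize}
\item $B_1,\dots,B_r$ is a partition of the directions, and $d_1+\dots+d_r=n$ with all $d_\rho\ge1$;
\item $L\subset\bigoplus_\rho\R^{d_\rho+1,1}$ is totally isotropic of dimension $r-1$;
\item the $P_\rho\colon I_{B_\rho}\to\Sp^{d_\rho}$ are maps such that the product of their images lies in $D_L$, and the image of $P_\rho$ lies on a circle whenever $|B_\rho|\ge2$.
\end{itemize}
Two distinct directions belong to the same block if and only if the corresponding coordinate surfaces lie on circles.
\end{theorem}

\begin{proof}
Let $x$ be multi-circular.
Conditions (H1) and (H2) hold because three distinct points of $\Sp^n$ are not collinear, and (H3) holds by Lemma~\ref{lem:circle}.
By Proposition~\ref{prop:group}, a grouped net is a St\"ackel net, and the slices of blocks with at least two directions lie on circles.
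Proposition~\ref{prop:sphere} gives the representation.

Conversely, a net of this form is multi-circular by Lemma~\ref{lem:phi}, and the coordinate surfaces within a block lie on circles.
The other coordinate surfaces are translation nets, so they do not lie on circles by Lemma~\ref{lem:circle}.
\end{proof}

Proposition~\ref{prop:sphere} also applies, with $r=m$, to the multi-circular nets that satisfy the hypotheses of Theorem~\ref{thm:lattice}. These may have repeated vertices, as periodic nets do.

\begin{corollary}
Let $x$ be a multi-circular net as in Theorem~\ref{thm:circular}, with no coordinate surface on a circle. Then $m\le n$.
If $m=n$, then all parameter lines lie on circles, and $x$ is sampled from a rational orthogonal coordinate system with circular coordinate lines.
\end{corollary}

\begin{proof}
We have $r=m$ and $d_1+\dots+d_m=n$. If $m=n$, all $d_\rho$ equal $1$, and Lemma~\ref{lem:phi} applies.
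\end{proof}

\begin{example}[Nets in $\Sp^3$]
For $r=1$ the net lies on a circle, and for $r=3$ it is sampled from a Dupin cyclidic system.
For $r=2$ we may take $(d_1,d_2)=(1,2)$.
Then $L$ is spanned by a vector $\ell_1+\ell_2$ with non-zero $\ell_\rho\in E_\rho$ and $\bil{\ell_1}{\ell_1}=-\bil{\ell_2}{\ell_2}$.
If this number is not zero, write $P_1=p+\ell_1$ and $P_2=q+\ell_2$ with $p\perp\ell_1$ and $q\perp\ell_2$. Then $\Phi_L=[p+q]$. There are three cases.
\begin{itemize}
\item $\ell_1$ is timelike: $p$ runs through a circle in $\R^2$, and we get a net of revolution.
\item $\ell_1$ is spacelike: $p$ runs through a hyperbola in $\R^{1,1}$ and $q$ through a sphere in $\R^3$, and we get a cone.
\item $\ell_1$ is isotropic: $\Phi_L$ is the decomposition $\R\times\R^2=\R^3$, and we get a cylinder.
\end{itemize}
For $m=2$ this recovers the classification of~\cite[Sect.~7]{BPR}, without assuming genericity or embedded quadrilaterals.
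\end{example}

\begin{remark}
For general $r$, the projections $L\to E_\rho$ induce quadratic forms $g_1,\dots,g_r$ on $L$ with $g_1+\dots+g_r=0$.
By Witt's theorem, these forms and the kernels of the projections determine $L$ up to isometries of the factors.
For $r=2$ this invariant reduces to the sign used above.
\end{remark}

\subsection{Smooth orthogonal systems}

The following consequence gives one formula, valid for every $n$, for the systems studied in~\cite{Darboux,MHK,Sz} when $n=3$.

\begin{corollary}
Let $x$ be a smooth embedding of an open box in $\R^n$, $n\ge2$, into $\Sp^n$, with mutually orthogonal coordinate lines.
All coordinate lines are circular arcs if and only if $x(u)=\Phi_L(P_1(u_1),\dots,P_n(u_n))$ with $d_1=\dots=d_n=1$.
\end{corollary}

\begin{proof}
One implication is Lemma~\ref{lem:phi}.
For the other, it suffices by Theorem~\ref{thm:circular} to show that every coordinate surface is a translation net.
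Let $u,v$ be its parameters.
Differentiating the orthogonality relations shows that $\hx_{uv}$ is orthogonal to $\hx$ and to all other coordinate directions.
Thus $\hx_{uv}\in\spn(\hx,\hx_u,\hx_v)$.

The non-degenerate space $W=\spn(\hx,\hx_u,\hx_{uu})$ is constant along each $u$-line, because this line is a circular arc.
Since $\bil{\hx}{\hx_{uu}}\neq0$, there is a function $\alpha$ such that $\hy=\hx_v-\alpha\hx$ is orthogonal to $W$.
Then $\hy_u$ is orthogonal to $W$ and lies in $\spn(\hx,\hx_u,\hy)$.
So $\hy_u=\gamma\hy$ for some function $\gamma$, that is,
\[
\hx_{uv}=\alpha\hx_u+\gamma\hx_v+(\alpha_u-\alpha\gamma)\hx .
\]
Interchanging $u$ and $v$ shows that the last coefficient also equals $\gamma_v-\alpha\gamma$.
Hence there is a function $\varphi$ with $\varphi_u=\gamma$ and $\varphi_v=\alpha$, and $(e^{-\varphi}\hx)_{uv}=0$.
\end{proof}

\section{Conical nets}
\label{sec:conical}

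An oriented hyperplane $\{\xi\in\R^{n+1}\mid\nu\cdot\xi=h\}$ with unit normal $\nu$ corresponds to the point $[\nu,1,h]$ of the Blaschke cylinder.
A net of hyperplanes is \emph{multi-conical} if these points form a multi-Q-net.
For $m=n=2$ this is the notion of~\cite[Sect.~8]{BPR}: the four planes of each rectangle touch a cone of revolution, whose apex may be at infinity.

\begin{theorem}
Let $(\nu,h)$ be a net of oriented hyperplanes.
Suppose that its Gauss map $\nu$ satisfies the hypotheses of Theorem~\ref{thm:circular} and has no coordinate surface on a circle.
Then the net is multi-conical if and only if $(\nu,1)=\sum_kc_k\,p_k$ is a St\"ackel net and
\[
h(i)=\sum_{k=1}^mc_k(i)\,h_k(i_k)
\]
with the same coefficients $c_k$ and arbitrary functions $h_k\colon I_k\to\R$.
In this case $\nu=\Phi_L(P_1,\dots,P_m)$ as in Theorem~\ref{thm:circular}.
\end{theorem}

\begin{proof}
If the net is multi-conical, then $\nu$ is multi-circular, and $h$ satisfies the linear relation of $(\nu,1)$ on every rectangle.
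All blocks in Proposition~\ref{prop:group} are single directions, so its proof applies Proposition~\ref{prop:core} to $\nu$ itself.
The function $h$ is a solution and therefore has the stated form.
Conversely, such a net $[\nu,1,h]$ is a St\"ackel net with the curves $(p_k,h_k)$ in place of $p_k$.
It is a multi-Q-net by Lemma~\ref{lem:model}.
\end{proof}

\end{document}
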